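\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Lex}{\mathsf{Lex}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\OAlg}{\mathsf{Ps}\text{-}\OO\text{-}\mathsf{Alg}}
\newcommand{\two}{\mathbf{2}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wid}{width}

\begin{document}
\title{On Strict Models of Bipresentable $2$-Categories}
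\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $2$-category of small finitely complete categories is not biequivalent to any locally presentable $2$-category. The same holds for categories with finite products, for regular, exact, coherent and cartesian closed categories, for pretoposes and elementary toposes, and for monoidal categories. The obstruction is a cardinal invariant which is bounded as soon as binary coproducts and iso-inserters are both strict.

We also determine the coloured operads in $\Cat$ whose pseudoalgebras form a locally presentable $2$-category up to biequivalence, and we show that Power's coherence theorem for bilimits cannot be combined with its dual.
\end{abstract}

\section*{Introduction}

Let $\B$ be a bicategory with finite bilimits. Power~\cite{Power} proved that $\B$ is biequivalent to a $2$-category with finite flexible limits, which satisfy their universal properties up to isomorphism. By duality, there is a similar theorem for bicolimits. In this paper, we ask whether limits and colimits can be made strict in one and the same model, for the $2$-categories of $2$-dimensional universal algebra.

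The basic example is the $2$-category $\Lex$ of small finitely complete categories, left exact functors and natural transformations. It has flexible limits and bicolimits~\cite{BKP,BKPS}, and it is accessible, by work of Makkai~\cite{Makkai} and Bourke~\cite{Bourke} (see also~\cite{GT}). However, it lacks strict equalizers, so it is not locally presentable in the sense of enriched category theory~\cite{Kelly}. The failure of enriched presentability led Di Liberti and Osmond~\cite{DLO} to develop the weaker theory of bipresentable $2$-categories. Their main examples are $\Lex$, monoidal categories, and the doctrines of regular, exact, coherent, extensive and adhesive categories and of pretoposes.

The existence of strict limits is not invariant under biequivalence. Hence the observation above concerns only one representative of a biequivalence class, and it leaves open the following question.
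\begin{center}
\textit{Is $\Lex$, or any other of these $2$-categories, biequivalent to a locally presentable $2$-category?}
\end{center}
A positive answer would be a coherence theorem reducing the weak theory of these examples to the enriched one. In the language of model categories, we are asking for a presentation in which every object is both fibrant and cofibrant. Each of the two properties can be arranged separately~\cite{Nikolaus,CR,BH}. We know of no earlier answer for any of the examples just listed.

We prove that the answer is negative for all of them. More precisely, none of the usual doctrines lying between categories with finite products and Boolean toposes is biequivalent to an accessible $2$-category with strict binary coproducts and strict iso-inserters (Theorem~\ref{logic}). For monoidal categories, and for the pseudoalgebras of any operad having an operation of arity at least two, the same is true with local smallness in place of accessibility (Theorem~\ref{monoidal}).

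The reason is that strict coproducts make binary operations strictly natural, while strict iso-inserters turn certain isomorphisms $p\otimes q\cong p'\otimes q$ into equalities. A pseudomorphism may send such an isomorphism to a comparison between the images of $p$ and $p'$ which depends on $q$. A strict morphism can do so only if it keeps $p$ and $p'$ apart, and this requires too many objects in its codomain.

In Section~\ref{models}, we fix the terminology and prove a lemma of L\"owenheim--Skolem type. Section~\ref{pairings} introduces the invariant, which we call width, and Section~\ref{bound} gives our main tool, the upper bound of Theorem~\ref{main}. We apply it to the doctrines of categorical logic in Section~\ref{doctrines} and to monoidal structures in Section~\ref{monoidalsection}.

In Section~\ref{unary}, we treat the remaining operads. This completes a classification (Theorem~\ref{classification}): the pseudoalgebras of a coloured operad in $\Cat$ have a locally presentable model if and only if there are no operations of arity at least two and each category of constants is empty or connected. Finally, Section~\ref{coherence} records the consequences for strict algebras and for Power's theorem.

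\section{Strict Models}\label{models}

We denote by $\Cat$ the $2$-category of small categories. The \textit{size} of a category is the cardinality of its set of morphisms, and $\core X$ is the groupoid of isomorphisms of $X$. A $2$-category $\K$ is \textit{locally small} if its hom-categories are small. We write $\K_0$ for its underlying category, and $\K_g$ for the $2$-category obtained by discarding the non-invertible $2$-cells. For pseudofunctors, bilimits and the bicategorical Yoneda Lemma, we refer to~\cite{Street}.

Limits and colimits without the prefix ``bi'' are always strict, that is, $\Cat$-enriched. Thus a binary coproduct gives isomorphisms of categories
\[\K(A+B,X)\cong\K(A,X)\times\K(B,X).\]
The \textit{iso-inserter} of two functors $F,G:X\to Z$ is the category of pairs $(x,a)$, in which $x$ is an object of $X$ and $a:Fx\to Gx$ is invertible. A morphism $(x,a)\to(x',a')$ is a morphism $\xi:x\to x'$ with $a'\circ F\xi=G\xi\circ a$. In a general $2$-category, iso-inserters are defined representably. They are flexible limits, and therefore bilimits~\cite{BKPS}. We denote the iso-inserter of the pair $(F,F)$, with its projection, by
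\[\pi:\Aut(F)\to X.\]
In $\Cat$, this projection is a faithful isofibration which \textit{reflects identities}: a morphism whose image is an identity is itself an identity.

\begin{defi}
A locally small $2$-category $\K$ is \textit{accessible} if $\K_0$ is an accessible category and every functor $\K(A,-):\K_0\to\Cat_0$ is accessible. It is \textit{locally presentable} if it is accessible, complete and cocomplete.
\end{defi}

The latter is the usual enriched notion. Cocompleteness follows from the other two conditions. Indeed, $\K_0$ is then locally presentable~\cite[2.47]{AR}, and cotensoring with a small category is an accessible functor preserving limits, so that it has a left adjoint.

The next lemma is a form of the standard L\"owenheim--Skolem argument.

\begin{lem}\label{LS}
Let $\mathcal C$ be an accessible category and $H:\mathcal C\to\Cat_0$ an accessible functor. There is an infinite cardinal $\mu$ with the following property. Whenever $HY$ is equivalent to a category of size at most $\mu$, there is a morphism $t:Y'\to Y$ such that $Ht$ is an equivalence and $HY'$ has size at most $\mu$.
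\end{lem}

\begin{proof}
Choose a regular cardinal $\kappa$ such that $\mathcal C$ is $\kappa$-accessible and $H$ preserves $\kappa$-filtered colimits. Let $\nu\geq\kappa$ bound the size of $HA$ for all $\kappa$-presentable $A$, and put $\mu=2^\nu$. Then $\mu^{<\kappa}=\mu$.

Write $Y$ as the colimit of $\kappa$-presentable objects $A_j$ over a $\kappa$-directed poset $J$. Call a subset $I\subseteq J$ \textit{good} if it is $\kappa$-directed and has cardinality at most $\mu$. Since $\mu^{<\kappa}=\mu$, every subset of cardinality at most $\mu$ is contained in a good one. For good $I$, let $Y_I$ be the colimit of the $A_j$ over $I$. Then $HY_I$ is the colimit of the $HA_j$ over $I$, and it has size at most $\mu$.

We construct an increasing chain $(I_\xi)_{\xi<\kappa}$ of good subsets. Choose $I_0$ such that $HY_{I_0}\to HY$ is essentially surjective. Given $I_\xi$, choose $I_{\xi+1}\supseteq I_\xi$ such that:
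\begin{itemize}
\item for all objects $u,v$ of $HY_{I_\xi}$, each morphism between their images in $HY$ comes from a morphism between their images in $HY_{I_{\xi+1}}$;
\item parallel morphisms of $HY_{I_\xi}$ which become equal in $HY$ become equal in $HY_{I_{\xi+1}}$.
\end{itemize}
This is possible because there are at most $\mu$ requirements, and each is met at a single index of $J$, since filtered colimits of categories are computed on objects and morphisms as in sets. At a limit ordinal, take a good subset containing the earlier ones.

The union $I$ of the chain is good, because $\kappa$ is regular. By construction, $HY_I\to HY$ is essentially surjective, full and faithful. We take $Y'=Y_I$.
\end{proof}

\section{Pairings}\label{pairings}

In this section, we isolate the part of an algebraic structure on which the obstruction depends: one binary operation, and its behaviour on isomorphisms.

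\begin{defi}[Pairing]
A \textit{pairing} $A$ consists of small groupoids $A_0,A_1,A_2$ and a functor $\otimes:A_1\times A_2\to A_0$. Pairings form a $2$-category $\Pair$ as follows.
\begin{itemize}
\item A morphism $g:A\to B$ consists of functors $g_i:A_i\to B_i$ and a natural isomorphism
\[\gamma_{x,y}:g_1x\otimes g_2y\to g_0(x\otimes y).\]
It is \textit{strict} if $\gamma$ is an identity, and an \textit{equivalence} if each $g_i$ is an equivalence.
\item A $2$-cell $\tau:g\Rightarrow g'$ consists of natural transformations $\tau_i:g_i\Rightarrow g'_i$ such that $\tau_0\circ\gamma=\gamma'\circ(\tau_1\otimes\tau_2)$.
\end{itemize}
\end{defi}

For a pairing $A$, let $A^\sharp$ be the groupoid whose objects are the pairs $(x,y)\in\ob A_1\times\ob A_2$ and whose morphisms $(x,y)\to(x',y')$ are all the morphisms $\theta:x\otimes y\to x'\otimes y'$ of $A_0$. A morphism $g:A\to B$ induces the functor
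\[g^\sharp:A^\sharp\to B^\sharp,\qquad g^\sharp(x,y)=(g_1x,g_2y),\qquad g^\sharp\theta=\gamma_{x',y'}^{-1}\circ g_0\theta\circ\gamma_{x,y}.\]
The following properties are immediate from the definitions:
\begin{enumerate}
\item[(a)] $(hg)^\sharp=h^\sharp g^\sharp$ and $g^\sharp(\beta\otimes\chi)=g_1\beta\otimes g_2\chi$;
\item[(b)] a $2$-cell $\tau:g\Rightarrow g'$ gives a natural isomorphism $\tau_1\otimes\tau_2:g^\sharp\Rightarrow (g')^\sharp$;
\item[(c)] if $g_0$ is faithful, or fully faithful, then so is $g^\sharp$.
\end{enumerate}

By a \textit{span} $(\pi,f)$ we mean a pair of morphisms of pairings
\[X\xleftarrow{\ \pi\ }P\xrightarrow{\ f\ }Y\]
such that $\pi_0$ is faithful.

\begin{defi}[Width]\label{width}
Let $(\pi,f)$ be a span. A \textit{lift} of an object $x$ of $X_1$ is a pair $(p,\alpha)$, in which $p$ is an object of $P_1$ and $\alpha:\pi_1p\to x$. Two lifts $(p,\alpha)$ and $(p',\alpha')$ of $x$ are \textit{linked} if there is a morphism $\varphi:f_1p\to f_1p'$ such that, for every object $q$ of $P_2$ and every $\theta:(p,q)\to(p',q)$ in $P^\sharp$,
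\begin{equation}\label{linked}
\pi^\sharp\theta=\big((\alpha')^{-1}\alpha\big)\otimes 1\quad\Longrightarrow\quad f^\sharp\theta=\varphi\otimes1 .
\end{equation}
The cardinal $\wid(\pi,f)$ is the supremum of the cardinalities of the sets of pairwise unlinked lifts of a common object of $X_1$.
\end{defi}

The essential point is that $\varphi$ may not depend on $q$. By (a), the validity of (\ref{linked}) for all $\theta$ is unaffected when $q$ is replaced by an isomorphic object. Likewise, being linked is unaffected when a lift $(p,\alpha)$ is replaced by an \textit{isomorphic} lift, that is, by $(\tilde p,\alpha\circ\pi_1\rho)$ for some $\rho:\tilde p\to p$. Since $\pi^\sharp$ is faithful, every lift is linked to itself, and hence to every isomorphic lift.

\begin{lem}\label{invariance}
Let $(\pi,f)$ and $(\pi',f')$ be spans. If there are equivalences $k:P'\to P$, $h:X'\to X$ and $l:Y'\to Y$ with $\pi k\cong h\pi'$ and $fk\cong lf'$, then $\wid(\pi,f)=\wid(\pi',f')$.
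\end{lem}

\begin{proof}
It suffices to check that three operations preserve width.

First, replace a leg of a span by an isomorphic morphism. By (b), this conjugates the corresponding side of (\ref{linked}) by $\tau_1\otimes\tau_2$. The factors $\tau_2$ cancel, and the factors $\tau_1$ are absorbed into $\alpha$ and $\alpha'$, or into $\varphi$.

Second, pass from $(\pi',f')$ to $(h\pi',lf')$. The assignment $(p,\alpha)\mapsto(p,h_1\alpha)$ is a bijection from the lifts of $x$ to the lifts of $h_1x$. It preserves and reflects linkedness by (a), because $h^\sharp$ and $l^\sharp$ are faithful and $l_1$ is fully faithful. Every object of $X_1$ is isomorphic to some $h_1x$, and composing $\alpha$ and $\alpha'$ with one isomorphism does not change $(\alpha')^{-1}\alpha$.

Third, pass from $(\pi,f)$ to $(\pi k,fk)$. The functor $k^\sharp$ is fully faithful and $k_2$ is essentially surjective. Hence two lifts $(p,\alpha)$ and $(p',\alpha')$ for the new span are linked if and only if $(k_1p,\alpha)$ and $(k_1p',\alpha')$ are linked for the old one. Finally, every lift for the old span is isomorphic to one of the form $(k_1p,\alpha)$.
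\end{proof}

\begin{lem}\label{strictbound}
Let $(\pi,f)$ be a span of strict morphisms. If $\pi_1$ is an isofibration and $\pi_0$ reflects identities, then $\wid(\pi,f)\leq|\ob Y_1|$.
\end{lem}

\begin{proof}
Since $\pi_1$ is an isofibration, every lift of $x$ is isomorphic to one of the form $(p,1_x)$. So it suffices to show that $(p,1_x)$ and $(p',1_x)$ are linked whenever $f_1p=f_1p'$. Take $\varphi=1$. If $\theta$ satisfies the premise of (\ref{linked}), then $\pi_0\theta$ is an identity, because $\pi$ is strict. Therefore $\theta$ is an identity of $P_0$. Since $f$ is strict, $f^\sharp\theta=f_0\theta=1=\varphi\otimes1$.
\end{proof}

\section{The Width Theorem}\label{bound}

We now show that, in a $2$-category with binary coproducts and iso-inserters, every natural binary operation can be brought into the situation of Lemma~\ref{strictbound}.

\begin{defi}
A \textit{binary operation} on a $2$-category $\B$ is a $2$-functor $W:\B_g\to\Pair$ whose three components are birepresentable. That is, there are objects $G_0,G_1,G_2$ of $\B$ and pseudonatural equivalences $W_i\simeq\B_g(G_i,-)$.
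\end{defi}

\begin{theo}[Width Theorem]\label{main}
Let $W$ be a binary operation on $\B$, and let $\Phi:\K\to\B$ be a biequivalence, in which $\K$ is a locally small $2$-category with binary coproducts and iso-inserters. Let $F:X\to Z$ be a $1$-cell of $\B$ for which $\pi:\Aut(F)\to X$ exists, and let $f:\Aut(F)\to Y$ be any $1$-cell. Then, for all objects $G$ and $Y'$ of $\K$ with $\Phi G\simeq G_1$ and $\Phi Y'\simeq Y$,
\[\wid(W\pi,Wf)\leq|\ob\K(G,Y')|.\]
\end{theo}

\begin{proof}
Observe that $W_0\pi$ is faithful, since $W_0$ is birepresentable. Hence the width is defined.

Choose objects $G'_i$ of $\K$ with $\Phi G_i'\simeq G_i$ and $G'_1=G$, and put $V_i=\K_g(G'_i,-)$. We have pseudonatural equivalences $e_i:V_i\to W_i\Phi$. The functors $\otimes$ and the isomorphisms $\gamma$ form a pseudonatural transformation $W_1\Phi\times W_2\Phi\to W_0\Phi$. Consider the composite
\[\K_g(G'_1+G'_2,-)\cong V_1\times V_2\xrightarrow{\ e_1\times e_2\ }W_1\Phi\times W_2\Phi\xrightarrow{\ \otimes\ }W_0\Phi\simeq\K_g(G'_0,-).\]
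By the bicategorical Yoneda Lemma, it is isomorphic to $\K_g(m,-)$ for some $m:G'_0\to G'_1+G'_2$. Define
\[\otimes:V_1A\times V_2A\to V_0A,\qquad x\otimes y=[x,y]\circ m.\]
Since the coproduct is strict, $g\circ[x,y]=[gx,gy]$ for every $1$-cell $g$. Thus we obtain a $2$-functor $V:\K_g\to\Pair$ which sends every $1$-cell to a \textit{strict} morphism.

By the choice of $m$, there is an invertible modification $\otimes\circ(e_1\times e_2)\cong e_0\circ\otimes$. Its components make the $e_i$ into equivalences of pairings $e_A:VA\to W\Phi A$. The modification axiom says precisely that, for each $g:A\to B$, the pseudonaturality constraints of the $e_i$ form a $2$-cell
\begin{equation}\label{square}
W\Phi(g)\circ e_A\cong e_B\circ V(g)
\end{equation}
in $\Pair$.

Now choose $F':X'\to Z'$ in $\K$ which corresponds to $F$ under $\Phi$, and let $\pi':P'\to X'$ be the iso-inserter of $(F',F')$. Iso-inserters are bilimits, and biequivalences preserve bilimits. Hence there are equivalences $\Phi X'\simeq X$ and $\Phi P'\simeq\Aut(F)$ under which $\Phi\pi'$ corresponds to $\pi$, up to isomorphism. Since $\Phi$ is locally essentially surjective, there is also $f':P'\to Y'$ such that $\Phi f'$ corresponds to $f$, up to isomorphism. By (\ref{square}) and Lemma~\ref{invariance},
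\[\wid(W\pi,Wf)=\wid(V\pi',Vf').\]
Both $V\pi'$ and $Vf'$ are strict. Moreover, each $V_i\pi'$ is the projection of an iso-inserter of groupoids, so it is an isofibration which reflects identities. Lemma~\ref{strictbound} gives the bound $|\ob V_1Y'|=|\ob\K(G,Y')|$.
\end{proof}

\section{Cartesian Doctrines}\label{doctrines}

A single family of examples, made of Boolean toposes and logical functors, serves for all the doctrines of this section. Toposes are elementary, and are not required to have a natural numbers object.

\begin{defi}\label{doctrine}
A \textit{cartesian doctrine} is a sub-$2$-category $\B$ of the $2$-category of small categories with finite products, product preserving functors and natural transformations, such that:
\begin{enumerate}
\item $\B$ contains the small Boolean toposes, the logical functors between them, and all natural isomorphisms between $1$-cells of $\B$;
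\item $\B$ has iso-inserters, formed as in $\Cat$, and a $1$-cell which is an equivalence of categories is an equivalence in $\B$;
\item the $2$-functors $X\mapsto\core X$ and $X\mapsto\core(X^\two)$ on $\B_g$ are birepresentable.
\end{enumerate}
\end{defi}

\begin{rem}\label{examples}
The last condition asks for free structures on an object and on an arrow. It holds whenever the forgetful $2$-functor $\B_g\to\Cat_g$ has a left biadjoint. Hence, by the standard constructions of free structures and iso-inserters~\cite{BKP,GL,DLO}, each of the following is a cartesian doctrine, with the functors preserving the structure up to isomorphism as $1$-cells:
\begin{itemize}
\item categories with finite products, and categories with finite limits;
\item regular, exact and coherent categories, and finitely complete extensive or adhesive categories;
\item pretoposes and Boolean pretoposes;
\item cartesian closed categories, locally cartesian closed categories and elementary toposes.
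\end{itemize}
One may take as $2$-cells either all natural transformations or only the invertible ones.
\end{rem}

Choose binary products in each object of a cartesian doctrine $\B$. We get a binary operation $W$ with $W_iX=\core X$ and $\otimes=\times$. For a $1$-cell $g$, the isomorphism $\gamma_{x,y}$ is the inverse of the comparison
\[\langle g(\mathrm{pr}_1),g(\mathrm{pr}_2)\rangle:g(x\times y)\to gx\times gy.\]
By Lemma~\ref{invariance}, widths do not depend on the choice of products.

\begin{prop}\label{topos}
Let $\mu$ be an infinite cardinal. There are logical functors between small Boolean toposes
\[F:X\to Z,\qquad f:\Aut(F)\to X\]
such that $X$ has size $\mu$ and $\wid(W\pi,Wf)\geq2^\mu$.
\end{prop}

\begin{proof}
Let $\Fin$ be the category of hereditarily finite sets, which is a countable Boolean topos, and let $S$ be a set of cardinality $\mu$. Call an $S$-indexed family \textit{almost constant} if it is constant outside a finite subset of $S$. We denote its value there by the subscript $\infty$.

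Put $Z=\Fin^S$, and let $X\subseteq Z$ be the subcategory whose objects and morphisms are the almost constant families. It has size $\mu$. Chosen finite limits and power objects of $\Fin$, applied in each coordinate, preserve almost constancy, and so do the induced morphisms. Hence $X$ is a Boolean topos and the inclusion $\iota:X\to Z$ is logical. Clearly $\iota$ reflects isomorphisms. Define the logical functor
\[F:X\to Z,\qquad (Fx)_l=x_\infty\quad(l\in S).\]

An object of $P=\Aut(F)$ is a pair $(x,a)$, in which $x$ is an object of $X$ and $a=(a_l)_{l\in S}$ is an \textit{arbitrary} family of permutations of $x_\infty$. A morphism $(x,a)\to(x',a')$ is a morphism $\xi:x\to x'$ of $X$ such that
\begin{equation}\label{equivariant}
a'_l\,\xi_\infty=\xi_\infty\,a_l\qquad(l\in S).
\end{equation}
Equivalently, $a$ is an action on $x_\infty$ of the free group on $S$, and $\xi_\infty$ is equivariant. So $P$ is a Boolean topos, with finite limits and power objects formed in $X$ and equipped with the induced actions. We use these products in $P$. The projection $\pi$ is then logical, and $W\pi$ is strict.

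We now define $f$. For an object $(x,a)$ of $P$, let $\tilde a_l$ be the permutation of $x_l$ given by
\[\tilde a_l=\begin{cases}a_l&\text{if }x_l=x_\infty,\\ 1&\text{otherwise.}\end{cases}\]
Put
\[f(x,a)=x,\qquad (f\xi)_l=(\tilde a'_l)^{-1}\,\xi_l\,\tilde a_l .\]
For all but finitely many $l$, we have $x_l=x_\infty$, $x'_l=x'_\infty$ and $\xi_l=\xi_\infty$, and then (\ref{equivariant}) gives $(f\xi)_l=\xi_\infty$. Thus $f\xi$ is almost constant, and $f$ is a functor $P\to X$. The families $\tilde a$ form a natural isomorphism $\iota f\cong\iota\pi$, so $\iota f$ is logical. Since $\iota$ is logical and reflects isomorphisms, $f$ is logical as well.

It remains to estimate the width. Let $t$ be the constant family on a set with two elements, whose permutation group we identify with $\{\pm1\}$. Each $s\in\{\pm1\}^S$ gives an object $p_s=(t,s)$ of $P$, and so a lift $(p_s,1_t)$ of $t$. For $l\in S$, let $v^l$ be the family which is a singleton at $l$ and empty elsewhere, and let $q_l=(v^l,1)$.

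Since $(t\times v^l)_\infty$ is empty, the object
\[p_s\times q_l=(t\times v^l,1)\]
does not depend on $s$. Its identity is therefore a morphism $\theta_l:(p_s,q_l)\to(p_{s'},q_l)$ of $(WP)^\sharp$, for any $s$ and $s'$, and $(W\pi)^\sharp\theta_l=1$.

By the definition of $f$, the image of the projection $p_s\times q_l\to p_s$ has $l$-th coordinate $s_l\circ\mathrm{pr}_1$. Hence the comparison $f(p_s\times q_l)\to fp_s\times fq_l$ has $l$-th coordinate $s_l\times1$. Consequently, $(Wf)^\sharp\theta_l$ has $l$-th coordinate $s'_ls_l\times1$.

Suppose that $(p_s,1_t)$ and $(p_{s'},1_t)$ are linked by $\varphi:t\to t$. Then $\varphi_l=s'_ls_l$ for every $l$. Since $\varphi$ is a morphism of $X$, the family $s's$ is almost constant. The almost constant families form a subgroup of cardinality $\mu$ of $\{\pm1\}^S$, and so this subgroup has index $2^\mu$. A set of coset representatives gives $2^\mu$ pairwise unlinked lifts of $t$.
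\end{proof}

\begin{theo}\label{logic}
No cartesian doctrine is biequivalent to an accessible $2$-category with binary coproducts and iso-inserters.
\end{theo}

\begin{proof}
Suppose that $\Phi:\K\to\B$ is such a biequivalence. Choose objects $G$ and $G'$ of $\K$ whose images birepresent $\core(-)$ and $\core((-)^\two)$, respectively. Since $\core$ preserves filtered colimits, the functor
\[H=\core\K(G,-)\ \sqcup\ \core\K(G',-):\K_0\to\Cat_0\]
is accessible. Let $\mu$ be the cardinal given by Lemma~\ref{LS}, and let $X$, $F$, $f$ be as in Proposition~\ref{topos}. They belong to $\B$.

Choose $Y$ in $\K$ with $\Phi Y\simeq X$. Then $HY\simeq\core X\sqcup\core(X^\two)$, and the latter category has size $\mu$. So there is $t:Y'\to Y$ such that $Ht$ is an equivalence and $|\ob\K(G,Y')|\leq\mu$.

The functor $\Phi t$ induces equivalences on cores and on cores of arrow categories. The first property makes it essentially surjective. The two properties together make it fully faithful, because the hom-sets of any category $E$ are the fibres of the isofibration $\core(E^\two)\to\core E\times\core E$. Hence $\Phi t$ is an equivalence in $\B$, and $\Phi Y'\simeq X$. Theorem~\ref{main} now gives
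\[2^\mu\leq\wid(W\pi,Wf)\leq|\ob\K(G,Y')|\leq\mu,\]
which is absurd.
\end{proof}

\begin{coro}\label{lex}
Neither $\Lex$ nor any other $2$-category listed in Remark~\ref{examples} is biequivalent to a locally presentable $2$-category.
\end{coro}

\begin{rem}
Reversing the $2$-cells does not affect the hypotheses on $\K$. Taking opposite categories, we get the same conclusion for categories with finite coproducts and for categories with finite colimits.

The coproducts cannot be omitted from Theorem~\ref{logic}, since $\Lex$ is itself accessible and has all flexible limits~\cite{Bourke}. We do not know whether accessibility can be weakened to local smallness.
\end{rem}

\section{Monoidal Structures}\label{monoidalsection}

For a tensor product which need not be cartesian, the width is unbounded even when the codomain is a fixed finite category. Local smallness is then enough. As in Freyd's proof that the homotopy category is not concrete~\cite{Freyd}, we play arbitrarily large structures against one small hom-set.

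Let $\OO$ be a small symmetric coloured operad in $\Cat$, with categories of operations $\OO(c_1,\dots,c_n;c)$. We denote by $\OAlg$ the $2$-category of pseudoalgebras, pseudomorphisms and transformations for the associated $2$-monad on families of categories. Recall that its forgetful $2$-functor has a left biadjoint and that its iso-inserters are formed colour by colour~\cite{BKP,Lack}.

An operation $\omega\in\OO(c_1,\dots,c_n;c)$ with $n\geq2$ gives a binary operation $W$ on $\OAlg$, with
\[W_0A=\core A_c,\qquad W_1A=\core A_{c_1},\qquad W_2A=\core(A_{c_2}\times\dots\times A_{c_n}).\]
Here $\otimes$ is the action of $\omega$, and $\gamma$ is the constraint of a pseudomorphism at $\omega$. The three components are birepresented by free algebras.

\begin{theo}\label{monoidal}
If $\OO$ has an operation of arity at least two, then $\OAlg$ is not biequivalent to any locally small $2$-category with binary coproducts and iso-inserters. The same holds for the $2$-categories of monoidal, braided monoidal and symmetric monoidal categories, with the corresponding strong monoidal functors.
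\end{theo}

\begin{proof}
We regard a commutative monoid in $\Cat$ as an $\OO$-algebra having the same category in each colour. Every operation acts by addition, and every morphism of operations acts by identities.

Let $D=\{0,1,2,3\}$ be the discrete commutative monoid with addition $\min(i+j,3)$. For a group $\Gamma$ and $k\in\{1,2\}$, let $D(k,\Gamma)$ be the groupoid with the same objects as $D$, in which $k$ has automorphism group $\Gamma$ and there are no other non-identity morphisms. We extend the addition to morphisms by declaring that the identity of $0$ is neutral, and that the sum of two automorphisms of non-zero objects is an identity. This makes $D(k,\Gamma)$ a commutative monoid in $\Cat$.

Fix $Y=D(2,\{\pm1\})$. Given any group $\Gamma$, let $F:D\to D(1,\Gamma)$ be the inclusion. Then $P=\Aut(F)$ is the discrete commutative monoid
\[\{0\}\sqcup\Gamma\sqcup\{2,3\},\]
in which the sum of any two elements of $\Gamma$ is $2$. The projection $\pi:P\to D$ is a strict morphism, sending $\Gamma$ to $1$.

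Let $f:P\to Y$ agree with $\pi$ on objects. Define its constraint at a list $(m_1,\dots,m_r)$ of elements of $P$, for any operation of arity $r$, to be $-1$ if the non-zero entries of the list are exactly two equal elements of $\Gamma$, and to be the identity otherwise. This is invariant under permutations and trivial on lists of length one.

The remaining axiom for a pseudomorphism concerns a list of lists, and it is an equation between automorphisms of the total sum in $Y$. Both sides are identities unless the non-zero entries are exactly two elements of $\Gamma$. If these lie in the same inner list, the sign of the concatenated list is the sign of that inner list. If they lie in different inner lists, it is the sign of the outer list. In each case all the other constraints are identities, so the axiom holds. Hence $f$ is a pseudomorphism.

Every $a\in\Gamma$ gives a lift $(a,1)$ of the object $1$ of $D$. Let $a\neq a'$, and put $q=(a,0,\dots,0)\in W_2P$. The identity of $2$ is a morphism $\theta:(a,q)\to(a',q)$ of $(WP)^\sharp$, and
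\[(W\pi)^\sharp\theta=1,\qquad (Wf)^\sharp\theta=-1.\]
The only morphism $\varphi:fa\to fa'$ is the identity, so the two lifts are not linked. Thus $\wid(W\pi,Wf)\geq|\Gamma|$. Since $Y$ does not depend on $\Gamma$, this contradicts Theorem~\ref{main} for large $\Gamma$.

Finally, $F$, $\pi$ and $f$ are symmetric strong monoidal functors. So the same argument, with the tensor product as binary operation, proves the second assertion.
\end{proof}

\section{Unary Operads}\label{unary}

We now assume that $\OO$ has no operations of arity at least two. Its colours and unary operations form a small $2$-category $\A$, and its constants form a $2$-functor $C:\A\to\Cat$.

Let $\HH$ be the $2$-category of pseudofunctors $\A\to\Cat$, pseudonatural transformations and modifications. An object of $\OAlg$ is a $1$-cell $x:C\to X$ of $\HH$. A pseudomorphism $(X,x)\to(Y,y)$ is a $1$-cell $f:X\to Y$ together with an invertible modification $\phi:fx\Rightarrow y$. The $2$-cells are the modifications compatible with these.

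\subsection{Constants}

There is a second obstruction, which does not involve size. The idea of playing the initial object against the terminal one is, as far as we recall, due to R.~Barton, in the setting of model categories whose objects are all fibrant and cofibrant.

\begin{prop}\label{constants}
If some category $C(c)$ has more than one connected component, then $\OAlg$ is not biequivalent to any $2$-category with an initial object, a terminal object and iso-inserters.
\end{prop}

\begin{proof}
Let $\K$ have an initial object $0$, a terminal object $1$ and iso-inserters. Let $N'$ be the iso-inserter of two $1$-cells $1\to Z'$. The $1$-cell $0\to N'$ classifies a $2$-cell between $1$-cells out of $0$, which must be an identity. So, for any $k:G\to0$, the composite $G\to0\to N'$ classifies the unique $1$-cell $G\to1$ together with an identity $2$-cell. Therefore $\K(G,0)\to\K(G,N')$ is constant on objects.

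The object $(C,1_C)$ is bi-initial in $\OAlg$, and evaluation at $c$ is birepresentable. If $\OAlg$ were biequivalent to $\K$, all constants of colour $c$ would thus be isomorphic in the iso-inserter of any two pseudomorphisms out of the terminal algebra.

Let $\Gamma(d)$ be the free abelian group on the set of components of $C(d)$. Regarding these groups as one-object groupoids, we get a $2$-functor $Z:\A\to\Cat$. We make it an algebra by means of the transformation $C\to1\to Z$. There are two pseudomorphisms $1\to Z$ with the evident underlying transformation: in the first, $\phi$ is the identity, and in the second, the component of $\phi$ at $u\in C(d)$ is the generator $[u]\in\Gamma(d)$. In their iso-inserter $N$, the category $N(d)$ is the discrete set $\Gamma(d)$, and the constant $u$ is interpreted as $-[u]$. Constants in different components of $C(c)$ are therefore not isomorphic in $N$.
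\end{proof}

\subsection{Classification}

For the converse, we need the following property of $\HH$. We make no claim of novelty for it, and include a proof for completeness. We use three standard facts.
\begin{enumerate}
\item[(T1)] A pseudonatural structure can be transported along natural isomorphisms of the components. An invertible modification with identity components is an identity.
\item[(T2)] A pseudofunctor structure can be transported along a family of equivalences, in either direction, so that they become a pseudonatural equivalence.
\item[(T3)] Products, cotensors, iso-inserters and pseudocolimits in $\HH$ are formed pointwise.
\end{enumerate}

\begin{lem}\label{pseudofunctors}
The $2$-category $\HH$ is locally presentable. Its filtered colimits are pointwise, and the components of an equalizer are monomorphisms of categories.
\end{lem}

\begin{proof}
We first construct the equalizer of $\alpha,\beta:X\to Y$. Let $\pi:N\to X$ be their iso-inserter, and call an object $(z,\theta)$ of $N(c)$ \textit{tight} if $\theta$ is an identity. Let $\bar E(c)\subseteq N(c)$ be the full subcategory of those $n$ such that $N(u)n$ is isomorphic to a tight object for every $1$-cell $u$ with domain $c$. These subcategories are replete and form a sub-pseudofunctor. Let $E(c)\subseteq\bar E(c)$ be the full subcategory of tight objects. Taking $u=1_c$, we see that this inclusion is an equivalence. By (T2), we get $j:E\to N$ in $\HH$ whose components are the inclusions, and (T1) gives $\alpha\pi j=\beta\pi j$.

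A $1$-cell $g:M\to X$ with $\alpha g=\beta g$ corresponds to a unique $\tilde g:M\to N$ with tight values. Since $N(u)\tilde g_c(m)\cong\tilde g_d(M(u)m)$ for $u:c\to d$, these values lie in $E$. The components of $j$ are full embeddings, so $\tilde g$ factors uniquely through $j$. Modifications equalized by $\alpha$ and $\beta$ factor in the same way. Thus $\pi j$ is the equalizer, and its components are faithful and injective on objects. By (T3), $\HH$ is complete.

Next, let $(D_i)$ be a filtered diagram in $\HH_0$, let $L$ be its pseudocolimit, and put $Q(c)=\operatorname{colim}_iD_i(c)$. By filteredness, the comparisons $q_c:L(c)\to Q(c)$ are surjective equivalences. By (T2), they form a $1$-cell $q:L\to Q$. By (T1), the composites $D_i\to L\to Q$ form a strict cocone. Any strict cocone with vertex $Y$ induces $h:L\to Y$ such that $h_c=k_cq_c$ for unique functors $k_c$. Whiskering with $q_c$ is fully faithful, so the $k_c$ carry a unique pseudonatural structure with $kq=h$. Hence $Q$ is the colimit.

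Finally, let $\kappa$ be an uncountable regular cardinal larger than the size of $\A$. Every pseudofunctor is the $\kappa$-directed union of its sub-pseudofunctors of total size less than $\kappa$. We claim that, if $X$ has total size less than $\kappa$, then $\HH(X,-)$ preserves $\kappa$-filtered colimits $Q=\operatorname{colim}_iD_i$.

Indeed, the components of $\alpha:X\to Q$ factor through some $D_i$. The constraints of $\alpha$, composed with the inverses of those of $D_i\to Q$, amount to fewer than $\kappa$ isomorphisms, and so they come from a later stage. The pseudonaturality axioms are fewer than $\kappa$ equations which hold in $Q$, and so they hold at a still later stage. The same count applies to modifications and to equalities between $1$-cells or $2$-cells. This proves the claim. Since $\kappa$ may be taken arbitrarily large, $\HH$ is accessible.
\end{proof}

\begin{theo}[Classification]\label{classification}
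For a small coloured operad $\OO$ in $\Cat$, the following are equivalent:
\begin{enumerate}
\item $\OAlg$ is biequivalent to a locally presentable $2$-category;
\item $\OAlg$ is biequivalent to a locally small $2$-category with finite coproducts, a terminal object and iso-inserters;
\item $\OO$ has no operations of arity at least two, and each of its categories of constants is empty or connected.
\end{enumerate}
\end{theo}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{monoidal} and Proposition~\ref{constants}. Assume (3).

Let $C/\HH$ be the strict coslice, that is, the locally full sub-$2$-category of $\OAlg$ with all the objects and with the $1$-cells for which $\phi$ is an identity. By Lemma~\ref{pseudofunctors}, it is locally presentable, with limits and filtered colimits formed as in $\HH$. Call an object $x:C\to X$ \textit{reduced} if, for every colour $c$ with $C(c)$ non-empty, the following holds:
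\begin{center}
if $x_c$ identifies two distinct objects, or is isomorphic to a constant functor, then $x_c$ is constant.
\end{center}
Let $\K\subseteq C/\HH$ be the full sub-$2$-category of reduced objects.

Each of the two premises passes from $x_c$ to its composite with any functor. Constancy is reflected by jointly monomorphic families of functors. Hence $\K$ is closed under products and equalizers. It is closed under cotensors, since the structure map of a cotensor is $x$ followed by a diagonal. If $\kappa$ is a regular cardinal exceeding the size of each $C(c)$, then a premise which holds in a $\kappa$-filtered colimit already holds at some stage. So $\K$ is closed under $\kappa$-filtered colimits. A full subcategory of a locally presentable category with these closure properties is locally presentable~\cite[2.48]{AR}. Thus $\K$ is accessible and complete, and therefore locally presentable.

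The inclusion $\K\to\OAlg$ is locally fully faithful. To see that it is locally essentially surjective, let $(f,\phi):(X,x)\to(Y,y)$ be a pseudomorphism between reduced objects. For each object $z$ of $X(c)$, define an isomorphism $\psi_z$ with domain $f_cz$ by
\[\psi_z=\begin{cases}\phi_{c,u}:f_cx_cu\to y_cu&\text{if }z=x_cu\text{ for some }u\in C(c),\\ 1&\text{otherwise.}\end{cases}\]
This is unambiguous if $x_c$ is injective on objects. If it is not, then $x_c$ is constant. In this case $y_c\cong f_cx_c$ is constant as well, since $y$ is reduced. Naturality and the connectedness of $C(c)$ then show that $\phi_{c,u}$ does not depend on $u$. Transporting $f$ along the $\psi_z$, we get by (T1) a $1$-cell $f'$ with $f'x=y$ and an invertible $2$-cell $(f,\phi)\cong(f',1)$.

It remains to show that every $(X,x)$ is equivalent to a reduced object. We alter only the colours for which $C(c)$ is non-empty. If $x_c$ is isomorphic to a constant functor, replace it by that functor. Otherwise, replace $X(c)$ by its product with the indiscrete category on $\ob C(c)$, and replace $x_c$ by $u\mapsto(x_cu,u)$. By (T2) and (T1), these data extend to an object of $\OAlg$ equivalent to $(X,x)$, and this object is reduced.
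\end{proof}

\section{Coherence}\label{coherence}

In the $2$-monadic approach to coherence~\cite{BKP,Lack}, one compares weak algebras and weak morphisms with strict ones. Our results show that the morphisms cannot all be made strict, even if both the $2$-monad and the base $2$-category are allowed to change.

\begin{coro}
Let $T$ be an accessible $2$-monad on a locally presentable $2$-category. The $2$-category of strict $T$-algebras and strict morphisms is not biequivalent to a cartesian doctrine, nor to any of the $2$-categories of Theorem~\ref{monoidal}.
\end{coro}

\begin{proof}
The $2$-category of strict algebras and strict morphisms is accessible and complete, hence locally presentable. We apply Theorem~\ref{logic} and Theorem~\ref{monoidal}.
\end{proof}

Finally, we return to Power's theorem~\cite{Power}. Finite products, finite coproducts and iso-inserters are finite flexible limits or colimits. Thus Theorem~\ref{monoidal} shows that monoidal categories have no locally small model with both finite flexible limits and finite flexible colimits. There is also a counterexample free of conditions on the size of the model.

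\begin{coro}
There is an essentially small $2$-category with finite bilimits and finite bicolimits which is not biequivalent to any $2$-category having both finite flexible limits and finite flexible colimits.
\end{coro}

\begin{proof}
Take the countable categories with two chosen objects, and the functors preserving these objects up to specified isomorphisms. This is the full sub-$2$-category of countable algebras in $\OAlg$, where $\A$ is terminal and $C$ is discrete with two objects. It is closed under finite bilimits and finite bicolimits, since these are built from finite bilimits and bicolimits in $\Cat$. All the algebras used in the proof of Proposition~\ref{constants}, including the free algebra on one object, are countable. Hence that proof applies.
\end{proof}

\end{document}
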